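\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Sys}{\mathbf{Sys}}
\newcommand{\Bic}{\mathbf{Bic}}
\newcommand{\vect}{\mathbf{Vect}}
\newcommand{\Int}[1]{\mathbf{Cat}(#1)}
\newcommand{\Intc}[1]{\mathbf{Cat}^{\mathsf c}(#1)}
\newcommand{\coten}[1]{\mathbin{\Box_{#1}}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

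\begin{document}

\title{Colimits of noncartesian internal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted colimits that exist in the 2-category of categories internal to every regular monoidal category are determined. They are precisely the colimits which commute with products of ordinary categories, and each of them is given by a two-sided Kleisli formula. For internal cofunctors, Kleisli objects are shown to exist for weak monads and, in general, not to exist for comonads.
\end{abstract}
\maketitle

\section{Introduction}
M.\ Aguiar \cite{Agu} defined categories internal to a monoidal category $\M$ under the sole assumption that $\M$ is \emph{regular}, i.e.\ that it has equalisers preserved by the tensor product. His definition covers ordinary internal categories as well as corings and $C$-rings. It leads to a 2-category $\Int\M$ built on internal functors and to a 2-category $\Intc\M$ built on internal cofunctors. Although $\M$ is not required to have any colimits, T.\ Brzezi\'nski and A.\ Vazquez Marquez \cite[Theorems~4.3--4.5]{BV} proved that these 2-categories always have some: the Kleisli objects of monads and of comonads in $\Int\M$, and of monads in $\Intc\M$. The purpose of this paper is to find \emph{all} the colimits which $\Int\M$ always has.

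We show that, for a small weight $W$, the 2-category $\Int\M$ has $W$-colimits for every regular $\M$ if and only if $W$-colimits commute with small products in $\Cat$. For such a weight, the colimit has the same object of objects $C$ as one of the internal categories $(C,A)$ in the diagram (once idempotents have been split). Its object of morphisms is a retract of
$$
C^v\coten C A\coten C {}^u C,
$$
where $u$ and $v$ are endofunctors of $(C,A)$ occurring in the diagram. The Kleisli and co-Kleisli objects of \cite{BV} are instances in which $u$, respectively $v$, is the identity. The class obtained here is strictly larger than the one generated by these two constructions and by splitting of idempotents. It cannot be enlarged, even if only cartesian $\M$ are considered. We do not obtain a classification for $\Intc\M$, but we extend the existence of Kleisli objects in it to weak monads. We also settle the one case not treated in \cite{BV}: a comonad in $\Intc\M$ need not have a co-Kleisli object, even for vector spaces.

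Other existence theorems for colimits of internal categories start from colimits in the base. Hughes and Miranda \cite{HM} construct finite 2-colimits in $\Int\E$ when $\E$ is extensive and has pullbacks, pullback-stable coequalisers and free internal categories. Aravantinos-Sotiropoulos, Tsantilas and Vasilakopoulou \cite{ATV} prove that monads in a fibrant double category with stable local colimits form a cocomplete category. On the side of commutation properties, it is known that the Kleisli construction preserves products (see e.g.\ \cite{Zaw}), and that the colimits commuting with all \emph{weighted} limits are the absolute ones \cite{KS}. The closest precedent for our analysis of weights is a theorem of Ad\'amek, Koubek and Velebil \cite{AKV}: for an uncountable regular cardinal $\lambda$, a category whose colimits commute in $\Set$ with $\lambda$-small products is $\lambda$-filtered.

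Section~\ref{sec.cat} fixes the notation. In Section~\ref{sec.weights} we determine the structure of weights whose colimits commute with products in $\Cat$. In Section~\ref{sec.colim} this structure is transferred to $\M$, the main result (Theorem~\ref{thm.main}) is proved, and cofunctors are discussed. Section~\ref{sec.ex} contains examples.

\section{Internal categories and weighted colimits}\label{sec.cat}

\subsection{The 2-category $\Int\M$}
The conventions are those of \cite{Agu} and \cite{BV}. Throughout, $(\M,\ot,\mathbf 1)$ is a locally small regular monoidal category. Coactions are denoted by $\lambda$ (left) and $\varrho$ (right), and $\coten C$ is the cotensor product over a comonoid $C$. If $N$ is a bicomodule and $x,y$ are comonoid maps, then ${}^yN^x$ is $N$ with the left coaction pushed along $y$ and the right one along $x$. For comonoid endomorphisms $u,v$ of $C$ and $C$-bicomodules $N,A$, there is the standard natural bijection of sets of bicolinear maps
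\begin{equation}\label{eq.adj}
\mathrm{Hom}({}^vN^u,A)\cong \mathrm{Hom}(N,\,C^v\coten C A\coten C{}^uC).
\end{equation}

An \emph{internal category} $(C,A)$ is a comonoid $C$ together with a monoid $(A,m_A,u_A)$ in the category of $C$-bicomodules. A \emph{functor} $f:(C,A)\to(C',B)$ consists of a comonoid map $f_0:C\to C'$ and a multiplicative and unital bicolinear map $f_1:{}^fA^f\to B$; in superscripts we write $f$ for $f_0$. A \emph{natural transformation} $f\Rightarrow g$ is a bicolinear map $\alpha:{}^gC^f\to B$ such that
\begin{equation}\label{eq.nat}
m_B\circ(g_1\coten{}\alpha)\circ\varrho=m_B\circ(\alpha\coten{} f_1)\circ\lambda .
\end{equation}
These form the 2-category $\Int\M$. Its vertical composition is the convolution product, and we denote vertical composition by $*$ in other 2-categories too. A finitely complete category $\E$ is regular with respect to the cartesian product, and then $\Int\E$ is the usual 2-category of categories in $\E$.

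Idempotents split in $\M$, since it has equalisers. Structure maps pass to the images of idempotents that respect them, so idempotent bicolinear maps and idempotent internal functors split as well.

\subsection{The 2-category $\Intc\M$}\label{sec.cofun}
A \emph{cofunctor} $f:(C,A)\to(C',B)$ consists of a comonoid map $f_0:C'\to C$ and a $C$-$C'$-bicolinear map $f_1:A\coten C{}^fC'\to{}^fB$ such that
$$
m_B\circ(f_1\coten{C'}B):A\coten C{}^fB\to{}^fB
$$
is an associative and unital action. Every bicolinear left $A$-action on ${}^fB$ that commutes with the right $B$-action arises from a unique $f_1$. A \emph{natural cotransformation} $f\Rightarrow g$ is a bicolinear map $\alpha:{}^fC'\to{}^gB$ whose right $B$-linear extension ${}^fB\to{}^gB$ is left $A$-linear. Vertical composition is the composition of these extensions. If $h$ is a cofunctor into $(C,A)$, then the whiskered 2-cell $\alpha h$ is given by the same map as $\alpha$. If $h$ goes from $(C',B)$ to $(C'',B')$, then $h\alpha=h_1\circ(\alpha\coten{C'}C'')$.

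\subsection{Weighted colimits}
A \emph{weight} is a 2-functor $W:\J^{op}\to\Cat$ with $\J$ small. The colimit $W\star D$ of a 2-functor $D:\J\to\mathbf K$ is defined by a 2-natural isomorphism of categories
$$
\mathbf K(W\star D,X)\cong[\J^{op},\Cat](W,\mathbf K(D-,X));
$$
see \cite{Kel}. Let $\bar\J$ be obtained from $\J$ by splitting idempotent 1-cells. If idempotent 1-cells split in $\mathbf K$, then $W$ and $D$ extend essentially uniquely to $\bar\J$, and the extensions have the same cocones. This applies to $\Cat$ and to $\Int\M$. Hence there is no loss in assuming, as we do from now on, that \emph{idempotent 1-cells split in $\J$}.

We write $F=W\star-:[\J,\Cat]\to\Cat$, and call the objects of its domain \emph{diagrams}. The ordinary category of diagrams is locally finitely presentable. The 2-functor $F$ preserves all weighted colimits. The category $FD$ is a coequaliser of two functors into $\coprod_j W(j)\times D(j)$, so its morphisms are composites of images of morphisms of the form $(\xi,\id_z)$ and $(\id_w,h)$. The functor $\ob:\Cat\to\Set$ preserves products and colimits, and therefore
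\begin{equation}\label{eq.ob}
\ob FD=(\ob W)\ot_{\J_0}(\ob D),
\end{equation}
where $\J_0$ is the underlying category of $\J$. The functor $D(a)\to FD$ determined by an object $q$ of $W(a)$ is again denoted by $q$. We abbreviate $D(u)(x)$ to $ux$. The symbol $[n]$ stands for the ordinal $\{0<\dots<n\}$ and for the corresponding constant diagram.

\section{Kleisli weights}\label{sec.weights}

\begin{definition}\label{def.kw}
A weight $W$ is called a \emph{Kleisli weight} provided there exist an object $a$ of $\J$, an object $q$ of $W(a)$ and 1-cells $u,v:a\to a$ with the following properties.
\begin{enumerate}[(K1)]
\item For every diagram $D$, the functor $q:D(a)\to FD$ is bijective on objects. We use it to identify the objects of these two categories.
\item For all objects $x,y$ of $D(a)$, the set $FD(x,y)$ is a retract of $D(a)(ux,vy)$, naturally with respect to maps of diagrams that preserve the two chosen objects.
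\end{enumerate}
\end{definition}

The aim of this section is to show that commutation with products forces a weight to be of this form. The method is to find a finitely presentable generic instance of a property and to glue many copies of it end to end. A map from the generic instance into such a chain has to miss one of the copies.

\begin{lemma}\label{lem.generic}
Let $G$ be a set-valued functor on a locally finitely presentable category. Suppose that $G$ preserves small products and filtered colimits. Then there exist a finitely presentable object $P$ and an element $p\in GP$ that is \emph{generic}, in the sense that every element of every $GX$ equals $G(\varphi)(p)$ for some $\varphi:P\to X$.
\end{lemma}
\begin{proof}
Let $(P_i,p_i)$ run through representatives of all pairs with $P_i$ finitely presentable and $p_i\in GP_i$. Every element of every $GX$ is an image of some $p_i$. The element $(p_i)_i$ of $G(\prod_iP_i)$ is in turn an image of some $p\in GP$ with $P$ finitely presentable.
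\end{proof}

Suppose that maps $x,y:Y\to P$ in a cocomplete category have a common retraction $\kappa$. The \emph{chain} $P_N$ is the universal object with maps $i_1,\dots,i_N:P\to P_N$ such that $i_ly=i_{l+1}x$. Its end points are $x_0=i_1x$ and $x_N=i_Ny$. For $1\le k\le N$, define $c_k:P_N\to P$ by
$$
c_ki_l=x\kappa\quad(l<k),\qquad c_ki_k=\id,\qquad c_ki_l=y\kappa\quad(l>k).
$$
Note that $c_kx_0=x$ and $c_kx_N=y$. Below $Y$ is always representable, and maps out of $Y$ are identified with elements by the Yoneda lemma.

The next lemma is a weighted relative of the theorem of \cite{AKV} quoted in the introduction.

\begin{lemma}\label{lem.set}
Let $\mathcal A$ be a small category and let $V:[\mathcal A,\Set]\to\Set$ preserve small colimits and small products. Then there is a natural surjection $X(a)\to VX$, for some object $a$ of $\mathcal A$. Every natural surjection of this form has a natural section.
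\end{lemma}
\begin{proof}
Every functor is a quotient of a coproduct of representable ones, so a generic element of $V$ lifts to a representable functor. This proves the first statement.

Let $q:X(a)\to VX$ be any natural surjection and put $Y=\mathcal A(a,-)$. Apply Lemma~\ref{lem.generic} to the functor $X\mapsto\{(z,z')\mid qz=qz'\}$, to obtain a generic pair $x,y\in P(a)$. The pair $(1_a,1_a)$ in $Y$ provides a common retraction $\kappa$ of $x$ and $y$. Suppose that $P$ has $\ell$ generators and take $N=\ell+1$. Since $qx_0=qx_N$ in $VP_N$, there is a map $\varphi:P\to P_N$ sending $x,y$ to $x_0,x_N$. Choose $k$ so that $\varphi$ sends every generator into some $i_l(P)$ with $l\ne k$. Then $c_k\varphi$ fixes $x$ and $y$, and its image lies in $P'=x(Y)\cup y(Y)$. Hence $qx=qy$ already in $VP'$.

The maps $x,y$ are injective, and $x(f)=y(g)$ implies $f=g$, as one sees by applying $\kappa$. Thus $P'$ is the pushout $Y+_ZY$, where $Z\subseteq Y$ is the equaliser of $x$ and $y$. The two copies of $q1_a$ coincide in $VP'=VY+_{VZ}VY$, so $q1_a$ belongs to the image of $VZ$. Therefore $q1_a=qe$ for some $e:a\to a$ with $P(e)x=P(e)y$. The first of these equalities gives $q(X(e)z)=qz$ for all $z\in X(a)$. By genericity, the second shows that $qz=qz'$ implies $X(e)z=X(e)z'$. The required section is $qz\mapsto X(e)z$.
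\end{proof}

\begin{theorem}\label{thm.weights}
The following statements about a weight $W$ are equivalent:
\begin{enumerate}[\upshape(i)]
\item $F=W\star-:[\J,\Cat]\to\Cat$ preserves small products;
\item $W$ is a Kleisli weight;
\item $F$ preserves all small conical limits.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (ii). The functor $D\mapsto\ob FD$ preserves limits by (K1). By (K2), the set of morphisms of $FD$ is a natural retract of the set of triples $(x,y,h:ux\to vy)$ in $D(a)$, so it preserves limits too. This proves (iii), which obviously implies (i).

Now assume (i). Then $F[0]=[0]$, and so $F[n]=[n]$, because $F$ preserves tensors.

\medskip
\underline{Step 1. Objects.} A functor $X:\J_0\to\Set$ defines a diagram, whose value at $j$ is the indiscrete category on $X(j)$. This construction preserves products. By \eqref{eq.ob}, the functor $(\ob W)\ot_{\J_0}-$ preserves products, so it is a retract of an evaluation functor by Lemma~\ref{lem.set}. Since idempotents split in $\J_0$, the presheaf $\ob W$ is represented by some $a$ and $q\in W(a)$. Together with \eqref{eq.ob} this gives (K1).

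\medskip
\underline{Step 2. Collages.} Put $Y=\J(a,-)$. A \emph{bipointed diagram} $(D,x,y)$ is a diagram with two objects of $D(a)$ or, equivalently, a diagram under $Y+Y$. By a \emph{collage} we mean a diagram $Q$ over $[1]$, both of whose fibres are identified with $Y$. It is bipointed by the two copies of $1_a$. Let $\Col$ be the full subcategory of bipointed diagrams formed by the collages.

A collage is determined by the sets $Q(j)(fx,gy)$, for $f,g:a\to j$, with the unary operations of composing with 2-cells of $\J$ on either side and of applying 1-cells of $\J$. These operations are subject to equations only. Hence $\Col$ is equivalent to a category $[\mathcal A,\Set]$, with these sets as the evaluation functors. Furthermore, $\Col$ is coreflective. The coreflection $Q_D\to D$ of $(D,x,y)$ is given by $Q_D(j)(fx,gy)=D(j)(fx,gy)$.

The two fibre functors $\Cat/[1]\to\Cat$ have right 2-adjoints, which adjoin a terminal and an initial object respectively. Hence, for a collage $Q$, both fibres of $FQ\to[1]$ are $FY$. Categories over $[1]$ with these fibres form a full subcategory of $(FY+FY)/\Cat$, equivalent to $[FY^{op}\times FY,\Set]$. Since $F$ and the inclusion of $\Col$ preserve colimits, it follows that the functor
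$$
V:\Col\to\Set,\qquad VQ=FQ(x,y),
$$
preserves colimits.

Write an element of $VQ$ as a composite of generators $(\xi,\id_z)$ and $(\id_w,h)$. Exactly one factor lies over $0\to1$, and it is of the second kind. By Step~1 we may take $w=q$ in it. The other factors lie in the two fibres. So the element has the form
\begin{equation}\label{eq.form}
Fy(\sigma)\circ q(h)\circ Fx(\rho),\qquad h\in Q(a)(ux,vy),
\end{equation}
for some $u,v:a\to a$ and some morphisms $\rho:1_a\to u$, $\sigma:v\to1_a$ of $FY$. At this point $u,v,\rho,\sigma$ depend on the element.

\medskip
\underline{Step 3. Long chains.} Let $(P,x,y)$ be a bipointed diagram with $P$ finitely presentable. Suppose given bipointed maps $\kappa:P\to(Y,1_a,1_a)$ and $\pi:P\to([1],0,1)$. We claim:
\begin{quote}
\emph{For $N$ sufficiently large and every bipointed map $\varphi:P\to(P_N,x_0,x_N)$, there is $k$ such that $c_k\varphi$ lifts to a bipointed map $P\to Q_P$.}
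\end{quote}
There are finitely many objects in $P$, say $\ell$, from which all its objects are obtained by applying 1-cells of $\J$. Take $N\ge2\ell+3$. Map $P_N$ to $[N]$ by using $\pi+(l-1)$ on the $l$-th copy of $P$, and let $\kappa_N:P_N\to Y$ be $\kappa$ on every copy. The objects in the image of $\varphi$ lie over at most $\ell$ elements of $[N]$. Hence there is $k$, with $2\le k\le N-1$, such that none of them lies over $k-1$ or $k$. Let $L$ and $U$ be the full subdiagrams of $P_N$ on the objects over $\{0,\dots,k-2\}$ and $\{k+1,\dots,N\}$ respectively. Then $\varphi$ lands in the full subdiagram $R$ on the objects of $L$ and $U$.

Every morphism in $P_N$ is a composite of morphisms from the copies of $P$. The map to $[N]$ shows that objects and morphisms of $L$ involve only the copies $l<k$. Thus $c_k=x\kappa_N$ on $L$, and similarly $c_k=y\kappa_N$ on $U$. There are no morphisms from $U$ to $L$. We can therefore lift $c_k|_R$ to $Q_P$, by sending $L$ and $U$ to the two fibres through $\kappa_N$ and using $c_k$ on the morphisms from $L$ to $U$. This proves the claim.

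\medskip
\underline{Step 4. A uniform normal form.} Apply Lemma~\ref{lem.generic} to the functor that sends $D$ to the set of morphisms of $FD$, and let $p:x\to y$ in $FP$ be generic. Genericity supplies a map $\kappa$ that sends $p$ to the identity of $1_a$, and a map $\pi$ that sends $p$ to $0\to1$. For $N$ as in Step~3, it also supplies $\varphi:P\to P_N$ with
$$
F\varphi(p)=Fi_N(p)\circ\dots\circ Fi_1(p).
$$
Then $F(c_k\varphi)(p)=p$ for all $k$. By Step~3, $p$ comes from $VQ_P$, so it has the form \eqref{eq.form}. Fix the resulting $u,v,\rho,\sigma$. For any bipointed diagram define the natural map
$$
r:D(a)(ux,vy)\to FD(x,y),\qquad r(h)=Fy(\sigma)\circ q(h)\circ Fx(\rho).
$$
The generic morphism is in the image of $r$, so $r$ is always surjective.

\medskip
\underline{Step 5. Reduction to collages.} We show that the natural map
\begin{equation}\label{eq.local}
VQ_D\to FD(x,y)
\end{equation}
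is bijective. By Step~4 both sides are quotients, through $r$, of $Q_D(a)(ux,vy)=D(a)(ux,vy)$. It remains to prove that an equality $r(h)=r(h')$ in $FD$ holds already in $VQ_D$. Lemma~\ref{lem.generic} applies to the functor that sends $D$ to the set of quadruples $(x,y,h,h')$ with $r(h)=r(h')$ in $FD$. So it suffices to treat a generic quadruple, in a finitely presentable diagram $P$.

Choose $\iota\in Y(a)(u,v)$ with $r(\iota)=\id_{1_a}$. Genericity gives $\kappa$ with $\kappa h=\kappa h'=\iota$, and it gives $\pi$. Let $S$ be the collage that represents $Q\mapsto Q(a)(ux,vy)$, with universal arrow $g$. Let $s,s':S\to P$ be the bipointed maps that send $g$ to $h$ and $h'$; both factor through $Q_P$. Since $\kappa s=\kappa s'$, this map can be used to form the maps $c_k:S_N\to S$. The induced maps $s_N,s'_N:S_N\to P_N$ then satisfy $c_ks_N=sc_k$ and $c_ks'_N=s'c_k$.

Take $N$ as in Step~3. By Step~4 there is $H\in S_N(a)(ux_0,vx_N)$ such that
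$$
r(H)=r(i_Ng)\circ\dots\circ r(i_1g).
$$
Applying $c_k$ we obtain $r(c_kH)=r(g)$ in $FS$, for all $k$. Applying $s_N$ and $s'_N$ we obtain $r(s_NH)=r(s'_NH)$ in $FP_N$. By genericity there is a bipointed map $\varphi:P\to P_N$ with $\varphi h=s_NH$ and $\varphi h'=s'_NH$. Choose $k$ as in Step~3. The lift $P\to Q_P$ of $c_k\varphi$ sends $h,h'$ to $sc_kH$, $s'c_kH$, and so it turns the equality $r(h)=r(h')$ in $FP$ into the middle one of the following equalities in $VQ_P$:
$$
r(h)=r(sc_kH)=r(s'c_kH)=r(h').
$$
The outer ones are the images of $r(g)=r(c_kH)$ under the lifts of $s$ and $s'$.

\medskip
\underline{Step 6. The section.} The product of a family $Q_i$ in $\Col$ is the coreflection of the bipointed diagram $\prod_iQ_i$. By the bijection \eqref{eq.local} and (i), $V$ preserves products. It preserves colimits by Step~2. By Lemma~\ref{lem.set}, the surjection $r:Q(a)(ux,vy)\to VQ$ has a natural section. Evaluating it at $Q_D$ and using \eqref{eq.local} once more, we obtain (K2).
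\end{proof}

\section{Colimits of internal categories}\label{sec.colim}

\subsection{Colimits in $\Int\M$}
In the cartesian case one can pass from ordinary to internal categories by using generalised elements. In general the object of morphisms is not a comonoid, and its elements can be neither duplicated nor paired. We therefore test an internal category on whole strings of composable arrows at once. This is a variant of Par\'e's Yoneda theory for double categories \cite{Par} (see also \cite{Lam}), arranged so that the values are ordinary categories, to which $F$ can be applied.

A \emph{probe} $T$ of length $n\geq 0$ consists of objects $T_{ji}$ of $\M$, for $0\le i\le j\le n$, and maps
$$
\Delta:T_{ki}\to T_{kj}\ot T_{ji}\quad(i\le j\le k),\qquad T_{ii}\to\mathbf 1,
$$
which are coassociative and counital. Thus each $T_{ii}$ is a comonoid, $T_{ji}$ is a $T_{jj}$-$T_{ii}$-bicomodule, and $\Delta$ is a bicolinear map into $T_{kj}\coten{T_{jj}}T_{ji}$. A morphism $\varphi:T'\to T$ consists of a monotone map $\theta:[n']\to[n]$ and maps $\varphi_{ji}:T'_{ji}\to T_{\theta j,\theta i}$ that preserve the structure. We write $\theta^*$ for the pullback along $\theta$ of categories over $[n]$, and $\theta^*T$ for the probe $(T_{\theta j,\theta i})$. Probes of length 0 are comonoids. Probes of length 1 are bicomodules over varying pairs of comonoids; with the morphisms for which $\theta=\id$ they form a category $\Bic$.

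\begin{definition}
A \emph{system} $\cS$ assigns to each probe $T$ of length $n$ a small category $\cS_T$ over $[n]$. To each $\varphi:T'\to T$ it assigns a \emph{restriction} functor $\varphi^*:\theta^*\cS_T\to\cS_{T'}$ over $[n']$. Restrictions are required to respect identities and composition of morphisms of probes, and to be invertible for the canonical morphisms $\theta^*T\to T$. Systems form a 2-category $\Sys$, whose 1-cells and 2-cells are the families of functors and of natural transformations over $[n]$ that commute with restrictions.
\end{definition}

An internal category $(C,A)$ defines a system $\Gamma(C,A)$. The objects of $\Gamma(C,A)_T$ over $i$ are the comonoid maps $x:T_{ii}\to C$. For $i\le j$, the morphisms from $x$ over $i$ to $y$ over $j$ are the bicolinear maps ${}^yT_{ji}^{\,x}\to A$. Composition and identities are
\begin{equation}\label{eq.conv}
g*f=m_A\circ(g\coten{}f)\circ\Delta,\qquad \id_x=u_A\circ x,
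\end{equation}
and restriction is precomposition. An internal functor acts by postcomposition, and an internal natural transformation $\alpha$ has the component $\alpha\circ x$ at $x$. This defines a 2-functor $\Gamma:\Int\M\to\Sys$.

Any system $\cS$ determines a presheaf $\cS^0$ on comonoids, $\cS^0(X)=\ob\cS_X$. It also determines a presheaf $\cS^1$ on $\Bic$, where $\cS^1(N)$ is the set of morphisms of $\cS_N$ over $0\to1$.

\begin{lemma}\label{lem.yoneda}
The 2-functor $\Gamma$ is an isomorphism on hom-categories. Suppose that, for a system $\cS$, the presheaf $\cS^0$ is represented by a comonoid $C$ with universal element $c$, and that $\cS^1$ is represented by a $C$-bicomodule $K$ with a universal element whose source and target are both $c$. Then $K$ has a monoid structure for which $\cS\cong\Gamma(C,K)$.
\end{lemma}
\begin{proof}
We begin with the second statement. Invertibility of the restrictions along maps $[0]\to[n]$ and $[1]\to[n]$ identifies the objects of $\cS_T$ over $i$ with $\cS^0(T_{ii})$, and its morphisms over $i\le j$ with $\cS^1(T_{ji})$. By assumption these are the comonoid maps $T_{ii}\to C$ and the bicolinear maps ${}^yT_{ji}^{\,x}\to K$. Functoriality of restrictions shows that they all act by precomposition. Only the composition and identities remain to be identified.

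Let $K^{[n]}$ be the probe whose $(j,i)$-entry is the $(j-i)$-th cotensor power of $K$ over $C$. In $\cS_{K^{[n]}}$ the identity map of $K$ gives morphisms $\gamma_i:c\to c$ over $i-1\to i$, for $1\le i\le n$. Let $m_K:K\coten CK\to K$ be the composite $\gamma_2\gamma_1$ in $\cS_{K^{[2]}}$, and let $u_K:C\to K$ be the identity of $c$ in $\cS_C$.

Take morphisms $f:x\to y$ and $g:y\to z$ of $\cS_T$, lying over $\theta:[2]\to[n]$. The maps $x,y,z,f,g$ and $(g\coten{}f)\circ\Delta$ form a morphism of probes $\theta^*T\to K^{[2]}$. Restriction along it is a functor that sends $\gamma_1,\gamma_2$ to $f,g$. Hence the composite of $f$ and $g$ is given by \eqref{eq.conv}. Restriction along $x$ shows in the same way that $\id_x=u_K\circ x$. Now the equality $(\gamma_3\gamma_2)\gamma_1=\gamma_3(\gamma_2\gamma_1)$ in $\cS_{K^{[3]}}$ is the associativity of $m_K$, and the unit laws for $\gamma_1$ in $\cS_{K^{[1]}}$ are the unit laws for $u_K$. Thus $\cS\cong\Gamma(C,K)$.

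For the first statement, take a 1-cell $\Gamma(C,A)\to\Gamma(C',B)$. By the Yoneda lemma and the identifications above, it acts by postcomposition with a unique comonoid map $f_0$ and a unique bicolinear map $f_1:{}^fA^f\to B$. Preservation of $\gamma_2\gamma_1$ and of the identity of $c$ says that $f_1$ is multiplicative and unital. A 2-cell $\Gamma f\Rightarrow\Gamma g$ has a component $\alpha:{}^gC^f\to B$ at $c=\id_C$. Compatibility with restrictions forces its component at any $x$ to be $\alpha\circ x$. Its naturality with respect to $\gamma_1$ is precisely \eqref{eq.nat}.
\end{proof}

\begin{theorem}\label{thm.main}
The following statements about a weight $W:\J^{op}\to\Cat$ are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\Int\M$ has $W$-colimits for every regular monoidal category $\M$;
\item $\Int\E$ has $W$-colimits for every finitely complete category $\E$;
\item $W$-colimits commute with small products in $\Cat$;
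\item $W$ is a Kleisli weight.
\end{enumerate}
Suppose that they hold, and let $a,u,v$ be as in Definition~\ref{def.kw}. If $D:\J\to\Int\M$ is a 2-functor and $D(a)=(C,A)$, then $W\star D=(C,K)$, where the bicomodule $K$ is a retract of $C^{D(v)}\coten CA\coten C{}^{D(u)}C$.
\end{theorem}
\begin{proof}
Statement (b) is a special case of (a), and (c) implies (d) by Theorem~\ref{thm.weights}.

(b) $\Rightarrow$ (c). Let $I$ be a set, and let $I^\triangleleft$ be the discrete category $I$ with an initial object adjoined. Put $\E_1=[I^\triangleleft,\Set]$. Let $\E_0\subseteq\E_1$ be the full subcategory of product cones; it is closed under limits. Define $\E$ as the full subcategory of $\E_1^{\mathbb N}$ on the sequences that have all but finitely many terms in $\E_0$. It has finite limits, computed termwise. Separating the $n$-th term gives an isomorphism $\E\cong\E_1\times\E$. Since $\Int\E$ has a terminal object, the $n$-th projection
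$$
\Int\E\to\Int{\E_1}\cong[I^\triangleleft,\Cat]
$$
has a right 2-adjoint, and so it preserves weighted colimits.

A family of diagrams $D_i$, $i\in I$, together with its product cone, is a 2-functor $\J\to\Int{\E_0}$. Regard it as a 2-functor into $\Int\E$ by taking constant sequences. By (b) it has a colimit $(L_n)_{n\in\mathbb N}$. Colimits in $[I^\triangleleft,\Cat]$ are pointwise, so every $L_n$ is isomorphic to the cone
$$
\Big(F\big(\textstyle\prod_{i'}D_{i'}\big)\to FD_i\Big)_{i\in I}.
$$
For large $n$, both the object of objects and the object of morphisms of $L_n$ belong to $\E_0$. Hence this cone is a product cone.

(d) $\Rightarrow$ (a). Take $D:\J\to\Int\M$. Each probe $T$ of length $n$ gives a diagram $D_T=(\Gamma D)_T$ over $[n]$. Put $\cS_T=FD_T$. By Theorem~\ref{thm.weights}, $F$ preserves conical limits, and in particular $F[n]=[n]$. Hence $\cS_T$ is a category over $[n]$, and $\theta^*\cS_T$ is the $W$-colimit of $\theta^*D_T$ for every $\theta$. The restrictions $\theta^*D_T\to D_{T'}$ therefore induce restrictions that make $\cS$ a system, and the colimit cocones of the $D_T$ form a cocone from $\Gamma D$ to $\cS$.

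Any cocone from $\Gamma D$ to a system $\cS'$ induces unique functors $\cS_T\to\cS'_T$ over $[n]$. These commute with restrictions, by the universal property of $\theta^*\cS_T$. The same argument applies to morphisms of cocones. Thus $\cS=W\star\Gamma D$ in $\Sys$.

By (K1), $\cS^0$ is represented by $C$. Let $N$ be an $X'$-$X$-bicomodule, and let $x:X\to C$, $y:X'\to C$ be comonoid maps. Write $u,v$ for $D(u),D(v)$. By (K2) and \eqref{eq.adj}, the set of elements of $\cS^1(N)$ with source $x$ and target $y$ is a retract of
$$
D_N(a)(ux,vy)=\mathrm{Hom}({}^{v_0y}N^{u_0x},A)\cong\mathrm{Hom}({}^yN^x,\,C^v\coten CA\coten C{}^uC).
$$
A morphism $N'\to N$ in $\Bic$ induces a map of diagrams $D_N\to D_{N'}$, so the retraction and its section are natural in $N$. Consequently, $\cS^1$ is a retract of the presheaf on $\Bic$ represented by $C^v\coten CA\coten C{}^uC$, through maps that preserve sources and targets. By the Yoneda lemma, the corresponding idempotent is a $C$-bicolinear endomorphism of this bicomodule. Its image $K$ represents $\cS^1$ in the way required in Lemma~\ref{lem.yoneda}. Hence $\cS\cong\Gamma(C,K)$. Since $\Gamma$ is an isomorphism on hom-categories, it reflects weighted colimits, and $(C,K)=W\star D$.
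\end{proof}

The proof also shows how to compute. The idempotent that defines $K$, the multiplication and the unit are obtained by evaluating the corresponding formulae for ordinary categories in $\Gamma(C,A)_T$, that is, by reading composition as convolution.

\subsection{Kleisli objects in $\Intc\M$}\label{sec.c}
Following B\"ohm, Lack and Street \cite{BLS}, a \emph{weak monad} (or demimonad) in a 2-category is an endo-1-cell $t$ with an associative 2-cell $\mu:tt\Rightarrow t$ and a 2-cell $\eta:1\Rightarrow t$ such that
$$
e:=\mu*t\eta=\mu*\eta t,\qquad e*\eta=\eta,\qquad e*\mu=\mu.
$$
Then $e$ is idempotent, and a monad is the case $e=\id$. An \emph{algebra} is a pair $(y,\sigma:yt\Rightarrow y)$ with $\sigma*y\eta=\id$ and $\sigma*y\mu=\sigma*\sigma t$. These equations imply $\sigma*ye=\sigma$. A \emph{Kleisli object} is an object that represents the 2-functor of algebras. Co-Kleisli objects are defined by reversing 2-cells.

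\begin{theorem}\label{thm.weak}
Every weak monad $t$ on $(C,A)$ in $\Intc\M$ has a Kleisli object $(C,K)$, where $K$ is a retract of the bicomodule ${}^tA$.
\end{theorem}
\begin{proof}
Fix an internal category $(C',B)$. Let $\mathcal X$ be the category of $C$-$C'$-bicomodules with a bicolinear right $B$-action, and let $\mathcal N$ be the category of algebras of the monad $A\coten C-$ on $\mathcal X$. The cofunctor $t$ induces an endofunctor $\hat t:X\mapsto{}^tX$ of $\mathcal N$, with the action
$$
A\coten C{}^tX\xrightarrow{\;t_1\coten{}X\;}{}^tA\coten CX\longrightarrow{}^tX.
$$
A cotransformation $\alpha$ between endocofunctors induces in the same way a natural transformation, whose component $\alpha_X$ is $\alpha\coten CX$ followed by the action. Thus $\hat t$ is a weak monad on $\mathcal N$. By Section~\ref{sec.cofun}, an algebra $(y,\sigma)$ with codomain $(C',B)$ amounts to a comonoid map $y_0:C'\to C$, an $A$-action on the object ${}^yB$ of $\mathcal X$, and an associative and unital $\hat t$-action on the resulting object of $\mathcal N$. Morphisms of algebras are the maps in $\mathcal X$ that preserve both actions.

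The image $\bar t$ of the idempotent $e$ on $\hat t$ is a monad on $\mathcal N$, whose algebras are the associative and unital $\hat t$-actions. The forgetful functor $\mathcal N\to\mathcal X$ creates coequalisers of pairs that have a split coequaliser in $\mathcal X$. The functor $\hat t$ lifts an endofunctor of $\mathcal X$, so $\hat t$ and $\hat t^2$ preserve these coequalisers, and so do their retracts $\bar t$ and $\bar t^2$. Therefore $\mathcal N^{\bar t}\to\mathcal X$ creates them. By Beck's theorem, $\mathcal N^{\bar t}$ is isomorphic over $\mathcal X$ to the category of algebras of the monad $X\mapsto\bar t(A\coten CX)$.

Let $p:{}^tA\to K$ be the projection onto the image of $e_A$. The functor $\hat t$ and the components of $\mu$, $\eta$ and $e$ commute with cotensoring on the right. Hence the above monad is $K\coten C-$, with unit $q_1\coten CX$, where $q_1=p\circ\eta_A$ is precomposed with $u_A$, and with multiplication $m_K\coten CX$, for a map $m_K$ that depends neither on $X$ nor on $(C',B)$. Taking $(C',B)=(C,C)$ and $X=C$ shows that $(C,K)$ is an internal category.

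Now restrict the isomorphism to the objects ${}^yB$. It identifies the category of algebras with codomain $(C',B)$ with the category of cofunctors $(C,K)\to(C',B)$. From a $K$-action one recovers the $A$-action by restricting along $q_1:A\to K$, and the $\hat t$-action by restricting along $\sigma=p\circ u_A:{}^tC\to K$. The identification is therefore $f\mapsto(fq,f\sigma)$, with $q=(\id_C,q_1)$, and this is 2-natural in $(C',B)$.
\end{proof}

Reversing the 2-cells changes the situation. In particular, Theorem~\ref{thm.main} is false with $\Intc\M$ in place of $\Int\M$.

\begin{theorem}\label{thm.counter}
For every field $k$, there is a comonad in $\Intc{\vect_k}$ that has no co-Kleisli object.
\end{theorem}
\begin{proof}
Let $S$ be an infinite set with a bijection $\pr{-}{-}:S\times S\to S$. Let $C=kS$ be the coalgebra in which the elements of $S$ are group-like. Let $A$ be spanned by matrix units $e_{d,c}$, for $c,d\in S$, with $\lambda(e_{d,c})=d\ot e_{d,c}$ and $\varrho(e_{d,c})=e_{d,c}\ot c$. Define an endocofunctor $g$ of $(C,A)$ by
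$$
g_0\pr cs=c,\qquad g_1(e_{d,c}\ot\pr cs)=e_{\pr ds,\pr cs}.
$$
For a function $\alpha:S\to S$, write $[\alpha]:C\to A$ for the map $c\mapsto e_{\alpha(c),c}$. On cotransformations of this form, vertical composition is composition of functions, $[\alpha]g=[\alpha]$, and $g[\alpha]=[\pr cs\mapsto\pr{\alpha(c)}s]$. Put
$$
\eps=[\pr cs\mapsto c],\qquad\delta=[\pr cs\mapsto\pr{\pr cs}s],\qquad\rho^s=[c\mapsto\pr cs].
$$
These are cotransformations $g\Rightarrow1$, $g\Rightarrow gg$ and $1\Rightarrow g$, since the relevant $A$-actions affect only the innermost entry $c$. The rules above show that $(g,\delta,\eps)$ is a comonad, and that
$$
\eps*\rho^s=\id,\qquad\delta*\rho^s=\rho^sg*\rho^s .
$$
So every $\rho^s$, $s\in S$, is a coalgebra structure on the identity cofunctor.

Suppose that $q:(C,A)\to(C',K)$ and $\rho:q\Rightarrow qg$ form a co-Kleisli object. For any $k$-coalgebra $X$, the pair $(X,0)$ is an internal category. A cofunctor into it is just a coalgebra map out of $X$, and there is exactly one 2-cell between any two such parallel cofunctors. The universal property thus says that composition with $q_0$ is a bijection from coalgebra maps $X\to C'$ to coalgebra maps $X\to C$. Hence we may assume that $C'=C$ and $q_0=\id$.

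For every $s\in S$ there is then a cofunctor $f:(C,K)\to(C,A)$ with $fq=\id$ and $f\rho=\rho^s$. Necessarily $f_0=\id$, so $f_1:K\to A$ is left $C$-colinear and $f_1(\rho(c))=e_{\pr cs,c}$. Fix $c$. It follows that the tensor $\lambda(\rho(c))\in kS\ot K$ has a nonzero component at $\pr cs$ for every $s\in S$. This is impossible, as $S$ is infinite.
\end{proof}

\section{Examples}\label{sec.ex}
The categories of pairs $(y,\sigma)$ considered below are built from hom-categories by inserters, iso-inserters and equifiers. The objects that represent them are therefore weighted colimits, indexed by the free 2-category $\J$ on the structure in question. By Theorem~\ref{thm.main}, it is enough to compute them in $\Cat$.

\subsection{Monads and weak monads}
Let $t$ be a weak monad on an ordinary category. Its Kleisli object has the same objects, and its morphisms $x\to y$ are the $h:x\to ty$ with $e_y\circ h=h$. The identities are given by $\eta$, and composition is given by the usual formula $\mu\circ t(h')\circ h$. An algebra $(f,\sigma)$ corresponds to the functor $h\mapsto\sigma\circ f(h)$. So this is a Kleisli weight with $u=1$ and $v=t$, and every weak monad in $\Int\M$ has a Kleisli object, whose object of morphisms is a retract of $C^t\coten CA$. Dually, a weak comonad $g$ has a co-Kleisli object, whose object of morphisms is a retract of $A\coten C{}^gC$. For $e=\id$ these are Theorems~4.3 and~4.4 of \cite{BV}, while Theorem~\ref{thm.weak} reduces to Theorem~4.5 of \cite{BV}.

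\subsection{A two-sided example}
Let $t$ be an endo-1-cell with an invertible 2-cell $\mu:tt\Rightarrow t$ such that $t\mu=\mu t$. No unit is given. Consider the universal pair $(f,\sigma)$ in which $\sigma:ft\Rightarrow f$ is invertible and $f\mu=\sigma t$.

For an ordinary category, the operation $E(h)=\mu_y\circ t(h)\circ\mu_x^{-1}$ on morphisms $h:tx\to ty$ is idempotent and preserves composition and identities. Its fixed points are the morphisms $x\to y$ of a category $\mathcal K$ with the same objects. There is a functor $q$ into $\mathcal K$, given by $t$ on morphisms, and $\mu$ defines an isomorphism $qt\Rightarrow q$. Any pair $(f,\sigma)$ factors through $(q,\mu)$ by the functor $h\mapsto\sigma_y\circ f(h)\circ\sigma_x^{-1}$. The equality $h=E(h)$ shows that this factorisation is unique, and that morphisms of pairs correspond to natural transformations between the factorisations. We thus have a Kleisli weight $W$ with $u=v=t$.

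By Theorem~\ref{thm.main}, the universal pair exists in every $\Int\M$. To describe it, put $N=C^t\coten CA\coten C{}^tC$, and let $\omega:{}^tN^t\to A$ correspond to $\id_N$ under \eqref{eq.adj}. The object of morphisms is the image of the idempotent on $N$ that corresponds to $\mu*t_1\omega*\mu^{-1}$. For example, let $\M$ be the opposite of the category of modules over a commutative ring, so that $A$ is a coring over an algebra $R$. One obtains an $R$-coring which, as a bimodule, is a direct summand of $R_t\ot_RA\ot_R{}_tR$, where the subscripts indicate actions twisted by $t_0$.

This colimit cannot be reached by iterating the earlier constructions. Here $\J$ has one object $a$ and its 1-cells are the powers of $t$. The only 2-cell with domain or codomain $1_a$ is the identity. So all weak monads, weak comonads and idempotents on the representable weight are trivial, and their colimits yield no new weights. On the other hand, $W$ is not representable, since $W(a)=F\J(a,-)$ is connected by the isomorphisms $t^{n+1}\cong t^n$, whereas $\J(a,a)$ is not connected.

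\subsection{Eilenberg--Moore objects}
The equivalence of (a) and (b) in Theorem~\ref{thm.main} has no counterpart for limits. Eilenberg--Moore objects are constructed by finite limits in $\Int\E$, for every finitely complete $\E$. They can fail to exist in $\Int\M$ when $\M$ is the regular monoidal category of real vector spaces of at most countable dimension.

Let $R=\mathbb R[x]/(x^2)$ and let $U$ be a vector space of countably infinite dimension. An isomorphism $R\ot U\cong U$ turns the monad $R\ot-$ into a monad $(t,\mu,\eta)$ on the one-object linear category $\mathrm{End}(U)$. The $R$-module structures on $U$ correspond to the elements $\alpha$ with $\alpha\eta=1$ and $\alpha\,t(\alpha)=\alpha\mu$. Letting $x$ act by the scalar multiples of a nonzero square-zero operator, we get such elements $\alpha_s=\alpha_0+s\nu$, for $s\in\mathbb R$, with $\nu\ne0$. The smallest $t$-stable subalgebra $A$ containing $\mu,\eta,\alpha_0,\nu$ has countable dimension, so $t$ is a monad on $(\mathbb R,A)$ in $\Int\M$.

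If $(C',B)$ were its Eilenberg--Moore object, the $\alpha_s$ would give uncountably many functors $(\mathbb R,\mathbb R)\to(C',B)$. Such a functor is determined by a group-like element of $C'$. Distinct group-like elements are linearly independent, so $C'$ could not have countable dimension.

\end{document}
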